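# The Minimax Regret Exponents of Finite Partial-Monitoring Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antos, Bartók, Pál and Szepesvári sorted the non-degenerate partial-monitoring games with two outcomes into four classes by their minimax regret. Their theorem has since been extended to all finite games for the ordinary regret, but not for Rustichini's regret, which stays meaningful in hopeless games. We classify all finite games for a family of regrets that contains both. Each game has an index $\tau$, and the minimax regret of a non-trivial game is $\widetilde\Theta(T^{2/(2+\tau)})$. We determine exactly which indices occur. The exponents above $1/2$ are $1,\frac23,\frac47,\frac8{15},\dots$. No exponent lies strictly between $8/17$ and $1/2$, and every rational number in $[0,2/5]$ is an exponent. Logarithmic factors cannot be avoided in general. For the ordinary regret we also give a formula for the minimax regret at every horizon, up to a factor that depends only on the number of non-dominated actions.

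## 1. Introduction

In a partial-monitoring game a learner and an opponent repeatedly pick an action and an outcome. This pair determines a loss, which the learner does not see, and a feedback symbol, which the learner does see. The *ordinary regret* compares the learner's total loss with that of the best constant action.

When the feedback cannot identify the best action, the ordinary regret is linear and the game is called hopeless. Rustichini [8] proposed a comparison that every game permits: the best loss that can be guaranteed by someone who knows the average feedback distribution of each action. For either notion, the basic problem is to determine from the description of a game how its minimax regret grows with the horizon $T$.

### 1.1. Previous Results

Following [2, 3], Antos et al. [1] proved that the ordinary minimax regret of a non-degenerate two-outcome game is $0$, $\widetilde\Theta(\sqrt T)$, $\Theta(T^{2/3})$ or $\Theta(T)$. Later work allowed any finite number of outcomes [4, 5], included degenerate games [6], and removed the logarithm [7]. The constants in this classification depend on the game. General upper and lower bounds through decision-estimation coefficients appear in [12, 13]. They match up to logarithmic factors under additional conditions.

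For Rustichini's regret, Lugosi et al. [9] proved the bound $\widetilde O(T^{4/5})$, and Kwon and Perchet [10] improved it to $O(T^{2/3})$. The closest work to ours is by Lattimore [11]. He expressed $\limsup_T \ln R_T/\ln T$, where $R_T$ is the minimax regret, through an information ratio. He also found a finite game with exponent $4/7$, so four classes do not suffice. His theorem does not say which exponents are possible. To our recollection the continuation $2/3,4/7,8/15,\dots$ is already suggested there, and we claim no credit for this pattern.

### 1.2. Our Results

We classify all finite games under both regrets, and under every notion between them (Theorem 5). The theorem of [1] is the case of two outcomes and ordinary regret. We show that every class occurs (Theorem 6), which determines the set of exponents. In particular, polynomial rates below $\sqrt T$ exist. There are also games with regret $\Theta(T^{4/7}\ln^{1/7}T)$ and $\Theta(\sqrt T\ln^{1/4}T)$, so no classification by pure powers of $T$ can hold.

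For the ordinary regret, whose exponents were known, we determine the minimax regret at every horizon up to a factor $O(K^3)$, where $K$ counts the non-dominated actions (Theorem 7). This factor does not otherwise depend on the game or on $T$.

Several tools are borrowed. The Bayesian argument of Section 5.1 follows [14, 7, 15]. The logarithmic barrier on the linear pieces of the benchmark and the stopping argument of Section 6 are adapted from [11]. Adding a small barrier to another potential is an idea from [16]. Turning quadratic inequalities into averaging inequalities between exponents is familiar from tropical geometry [17]. The formula in Theorem 7 is an interactive version of the modulus of continuity of [18].

## 2. Basic Definitions and Notations

There are $N$ actions and $M$ outcomes. The loss matrix $\mathbf L=(\ell_{i,j})$ has rows $\ell_i$, and the feedback matrix is $\mathbf H=(h_{i,j})$. We write $\Delta_n$ for the probability simplex in $\mathbb R^n$.

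A *signal* is a pair $e=(i,\sigma)$, where $\sigma$ appears in row $i$ of $\mathbf H$. Let $\mathcal E_i$ be the set of signals of action $i$, and let $\mathcal E=\bigcup_i\mathcal E_i$. For $p\in\mathbb R^M$ put $p(e)=\sum_{j:h_{i,j}=\sigma}p(j)$. The directions that no action can see form the subspace
$$U_{\max}=\{x\in\mathbb R^M: x(e)=0\text{ for all }e\in\mathcal E\}.$$

A *game* is a triple $G=(\mathbf L,\mathbf H,U)$, where $U$ is a subspace of $U_{\max}$. For $p,p'\in\Delta_M$ write $p\sim p'$ if $p-p'\in U$. For $\pi\in\Delta_N$ define
$$V(\pi,p)=\max_{p'\sim p}\pi^\top\mathbf Lp',\qquad V_*(p)=\min_{\pi}V(\pi,p),\qquad g(\pi,p)=V(\pi,p)-V_*(p)\ge0 .$$
We call $g$ the *gap*, and write $g_i(p)$ for the gap of action $i$. The game is *trivial* if $g(\pi,\cdot)\equiv0$ for some $\pi$.

Before play, the opponent fixes $\nu_1,\dots,\nu_T\in\Delta_M$. In round $t$ the learner's strategy maps the past actions and feedback to some $\pi_t\in\Delta_N$. Then $I_t$ and $J_t$ are drawn independently from $\pi_t$ and $\nu_t$, and the learner sees $h_{I_t,J_t}$. The *minimax regret* is
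$$R_T(G)=\inf_{\text{strategies}}\ \sup_{\nu_1,\dots,\nu_T}\left(\mathbf E\sum_{t=1}^TV(\pi_t,\nu_t)-T\,V_*\Big(\frac1T\sum_{t=1}^T\nu_t\Big)\right).$$

For $U=U_{\max}$ this is Rustichini's regret in the form studied in [11]. For $U=\{0\}$ it is the ordinary minimax regret of [1]. Indeed, the $\nu_t$ may be point masses, and by Jensen's inequality other choices do not help the opponent in this case.

Throughout, $\Lambda=1+\ln T$ and $\max\emptyset=0$. The letters $c,C$ denote positive constants that depend only on the game and may change from line to line. With $0/0=0$, put
$$D_i(p,p')=\sum_{e\in\mathcal E_i}\frac{(p(e)-p'(e))^2}{p(e)+p'(e)} .$$
Since $a+b\le(\sqrt a+\sqrt b)^2\le2(a+b)$, we have
$$\tfrac14D_i(p,p')\le1-\sum_{e\in\mathcal E_i}\sqrt{p(e)p'(e)}\le\tfrac12D_i(p,p').\tag{1}$$

We use Hoffman's bound [19]: the distance from $x$ to a non-empty polyhedron $\{y:Ay\le b\}$ is at most $C_A\|(Ax-b)_+\|_\infty$, where $C_A$ depends only on $A$.

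**Lemma 1.**

(a) There are vectors $v_1,\dots,v_K$ orthogonal to $U$ such that $V_*(p)=\min_k\langle v_k,p\rangle$ on $\Delta_M$.

(b) $|g(\pi,p)-g(\pi,p')|\le C\|p-p'\|_1$ for all $\pi,p,p'$.

(c) For $p,\bar p\in\Delta_M$ and $E\subseteq\mathcal E$, there is $p'\in\Delta_M$ with $p'(e)=\bar p(e)$ for all $e\in E$ and $\|p'-p\|_1\le C\max_{e\in E}|p(e)-\bar p(e)|$.

The proof is in the Appendix. We take $K$ minimal. The *cells* $\mathcal C_k=\{p\in\Delta_M:\langle v_k,p\rangle=V_*(p)\}$ are polytopes that cover $\Delta_M$ and are closed under $\sim$. For $U=\{0\}$, the $v_k$ are the distinct loss vectors of the non-dominated actions.

## 3. Characterization of Finite Games

We first describe the numbers that label the classes.

**Definition 2 (Balanced sets).** A finite set $S\subset[0,\infty)$ containing $0$ is *balanced* if every $u\in S\setminus\{0\}$ can be written as
$$u=1+\frac{u^-+u^+}2\qquad\text{with }u^-,u^+\in S,\quad u^-\le u^+ .$$
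Let $\mathcal T=\{\max S: S\text{ is balanced}\}$.

Note that $u^-\le u-1$. The next lemma is proved in the Appendix.

**Lemma 3.** All elements of $\mathcal T$ are rational. Those below $9/4$ are $2$ and the numbers $2-2^{1-d}$, $d=0,1,2,\dots$. The set $\mathcal T$ contains $9/4$ and every rational number $\tau\ge3$. If $\tau\in\mathcal T$ and $\tau\le2$ or $\tau\ge3$, then $\tau$ is the maximum of a balanced set in which $u^+<\tau$ for all $u\neq 0$.

Next we attach a number to each game. A *type* is a tuple $\mathbf k=(k_0,\dots,k_K)\in\{1,\dots,K\}^{K+1}$. A *configuration* of this type is a tuple $P=(p_0,\dots,p_K)$ with $p_n\in\mathcal C_{k_n}$. Put
$$r_i(P)=\sum_n\langle\ell_i-v_{k_n},p_n\rangle,\qquad w_e(P)=\sum_np_n(e),\qquad \xi_e(P)=\max_np_n(e)-\min_np_n(e).$$
If $P'\sim P$ denotes equivalence in every component, then
$$\sum_ng(\pi,p_n)=\max_{P'\sim P}\sum_i\pi_ir_i(P').\tag{2}$$

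Fix a type. Let $\mathcal Q$ be the polytope of its configurations with $r_i\ge0$ for all $i$. For $\theta\in[0,\infty]^{\mathcal E}$, $u\in[0,\infty)$, and $f$ any of the functions $r_i,w_e$, define
$$\mathcal Q_u(\theta)=\{P\in\mathcal Q:\ \xi_e(P)=0\text{ whenever }\theta_e>u\},$$
$$\phi_f(\theta)=\min\{u\ge0:\ f(P)>0\text{ for some }P\in\mathcal Q_u(\theta)\},$$
with $\min\emptyset=\infty$. Thus $\phi_f(\theta)$ is $0$, $\infty$, or a coordinate of $\theta$, and it is non-decreasing in $\theta$. Finally, let
$$\Psi(\theta)_e=1+\frac{\phi_{r_i}(\theta)+\phi_{w_e}(\theta)}2\qquad(e\in\mathcal E_i).$$
The map $\Psi$ is monotone on the complete lattice $[0,\infty]^{\mathcal E}$. By the Knaster–Tarski theorem [20] it has a least fixed point $\theta^*$, and
$$\theta\ge\Psi(\theta)\quad\Longrightarrow\quad\theta\ge\theta^*.\tag{3}$$

**Definition 4 (Index).** The index of the type is $\tau_{\mathbf k}=\max_i\phi_{r_i}(\theta^*)$. The index of the game is $\tau(G)=\min_{\mathbf k}\tau_{\mathbf k}$.

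Here is the idea behind the definition. A learner with regret $\eta^{-2}$ can afford about $\eta^{-2}/r_i$ plays of action $i$. These determine the probability of $e\in\mathcal E_i$ to within about $\eta\sqrt{r_iw_e}$. The map $\Psi$ expresses this relation between the exponents of $\eta$.

**Theorem 5 (Classification of finite games).** Every game has $\tau=\tau(G)\in\mathcal T\cup\{\infty\}$. Moreover, for all $T\ge1$:

(a) If $G$ is trivial, then $R_T(G)=0$.

(b) If $G$ is non-trivial and $\tau=\infty$, then $c\le R_T(G)\le C\Lambda$.

(c) If $1\le\tau<\infty$, then
$$c\,T^{\frac2{2+\tau}}\le R_T(G)\le C\,T^{\frac2{2+\tau}}\Lambda^{\frac{\tau-1}{\tau+2}} .$$

(d) If $\tau=0$, then $cT\le R_T(G)\le CT$.

**Theorem 6 (Every class occurs).** The indices of the games with $U=U_{\max}$ are exactly the non-zero elements of $\mathcal T\cup\{\infty\}$. For each such index with $\tau\le2$ or $3\le\tau\le\infty$, some such game attains the upper bound of Theorem 5 up to a constant factor.

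**Theorem 7 (Ordinary regret at every horizon).** Let $U=\{0\}$ and
$$\rho_T=\sup_{p,p'\in\Delta_M}\ \min_i\ \frac{g_i(p)+g_i(p')}{1/T+D_i(p,p')} .$$
Then $\rho_T/16\le R_T(G)\le580K^3\rho_T$ for all $T\ge1$.

Some parts of Theorem 5 are immediate. If $g(\pi,\cdot)\equiv0$, then always playing $\pi$ has regret at most $0$, because $V_*$ is concave. The first round of a constant sequence shows that $R_T(G)\ge\min_\pi\max_pg(\pi,p)$, which by compactness is positive unless $G$ is trivial. This proves (a) and the lower bound in (b). The upper bound in (d) holds because losses are bounded. The claim $\tau\in\mathcal T\cup\{\infty\}$ follows from the next lemma, proved in the Appendix.

**Lemma 8.** If $\tau_{\mathbf k}<\infty$, then $\mathcal Q_0(\theta^*)\ne\emptyset$ and $\tau_{\mathbf k}\in\mathcal T$. If $U=U_{\max}$, then $\tau_{\mathbf k}\neq0$.

The remaining upper bounds are proved in Section 5, the lower bounds in Section 6, and Theorem 6 in Section 7.

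## 4. Examples

**Example 9 (Two outcomes).** Let $M=2$, $U=\{0\}$ and $K\ge2$. Call an action revealing if its two feedback symbols differ. If there is no such action, then all $\xi_e$ vanish and $\tau=0$.

Otherwise, only types made of exactly two adjacent cells can have finite index. Let $p^\circ$ be the common point of these cells, and let $m$ be the largest $\theta_e^*$ among signals of revealing actions. Then $\mathcal Q_u(\theta^*)=\{(p^\circ,\dots,p^\circ)\}$ for $u<m$, and $\mathcal Q_u(\theta^*)=\mathcal Q$ for $u\ge m$. So $\phi_{w_e}=0$, while $\phi_{r_i}$ is $m$ if $i$ is optimal at $p^\circ$ and $0$ otherwise.

If no revealing action is optimal at $p^\circ$, we get $m=1$. Otherwise $m=2$, the least solution of $m=1+m/2$. For non-degenerate games, the second case holds at every $p^\circ$ exactly when the separation condition of [1] holds. Hence Theorem 5 contains the classification of [1].

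**Example 10 (The game of a balanced set).** Let $S\ne\{0\}$ be balanced, and fix the choices $u^\pm$. An outcome consists of three bits $a_u,b_u,z_u$ for each $u\in S\setminus\{0\}$. With $d_u=b_u-a_u$ and $d_0=1$, the bits must satisfy
$$a_u\le b_u\le d_{u^-},\qquad z_u\le d_{u^-}.$$
Put $\ell^\circ=-\sum_u[(z_u-b_u)_++(a_u-z_u)_+]$. Each $u\neq0$ contributes five actions:

| Action | Loss | Feedback |
|---|---|---|
| $(u,+)$ | $\ell^\circ+(z_u-b_u)_+$ | constant |
| $(u,-)$ | $\ell^\circ+(a_u-z_u)_+$ | constant |
| three *probes* of $u$ | $\ell^\circ+d_{u^+}$ | $a_u$, $b_u$ and $z_u$, respectively |

Let $G_S$ be this game with $U=U_{\max}$. Two distributions are equivalent when they give the bits the same means $\alpha_u,\beta_u,\zeta_u$. With $\omega_u=\beta_u-\alpha_u$ and $\omega_0=1$, the means satisfy
$$0\le\alpha_u\le\beta_u\le\omega_{u^-},\qquad0\le\zeta_u\le\omega_{u^-}.\tag{4}$$

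Conversely, take any numbers satisfying (4), and let $X$ be uniform on $B_0=[0,1)$. In increasing order of $u$, let $a_u,b_u,z_u$ indicate that $X$ lies in the initial segment of $B_{u^-}$ of length $\alpha_u,\beta_u,\zeta_u$, respectively. Let $B_u$ be the interval on which $d_u=1$. This *nested distribution* has the given means, and
$$\mathbf E(z_u-b_u)_+=(\zeta_u-\beta_u)_+,\qquad\mathbf E(a_u-z_u)_+=(\alpha_u-\zeta_u)_+ .$$
By Jensen's inequality these values are the smallest possible. So the nested distribution maximizes the losses of all actions at once within its equivalence class. At least one of the two values is zero, since $\alpha_u\le\beta_u$. Therefore $g(\pi,p)=\sum_i\pi_ig_i(p)$, where
$$g_{(u,+)}=(\zeta_u-\beta_u)_+,\qquad g_{(u,-)}=(\alpha_u-\zeta_u)_+,\qquad g_{\text{probe of }u}=\omega_{u^+}.\tag{5}$$

Section 7 shows that $\tau(G_S)=\max S$. Choosing $u^+<u$ throughout, the sets $\{0,1,\frac32\}$, $\{0,1,2\}$ and $\{0,1,2,3\}$ give regret of order $T^{4/7}\Lambda^{1/7}$, $T^{1/2}\Lambda^{1/4}$ and $T^{2/5}\Lambda^{2/5}$, respectively.

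**Example 11 (A logarithmic game).** The outcomes are the strings in $\{0,1\}^3$, and $U=U_{\max}$. Action 1 has loss $-1$ on $000$, and action 2 has loss $-1$ on $111$. Their other losses are $0$ and their feedback is constant. Three probes have loss $1$ and reveal one bit each.

Let $s$ be the sum of the three means. The probabilities of $000$ and $111$ are at least $(1-s)_+$ and $(s-2)_+$. Both bounds are attained by the indicators of three arcs laid end to end on a circle of length one. So the gap is linear in $\pi$, with $g_1=(s-2)_+$, $g_2=(1-s)_+$, and gap at least $1$ for the probes. Section 7 shows that the regret is $\Theta(\ln T)$.

## 5. Upper Bounds

### 5.1. The strategy

The learner plays an optimal strategy of a finite auxiliary game. The following lemma reduces its analysis to one round. Put $\psi(q)=\sqrt q+\mathbb I(q\ge1/T)/\Lambda$.

**Lemma 12.** Let $\epsilon,\gamma\ge0$. Suppose that for all $q\in\Delta_K$ and $p_1,\dots,p_K\in\Delta_M$, with $\bar p=\sum_kq_kp_k$, some $\pi$ satisfies
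$$\sum_kq_kg(\pi,p_k)\le\epsilon+\gamma\sum_i\pi_i\sum_k\psi(q_k)D_i(p_k,\bar p).\tag{6}$$
Then $R_T(G)\le T\epsilon+32K\gamma$.

*Proof.* In the auxiliary game the opponent secretly picks $k$, and then picks each $J_t$ knowing all earlier rounds. The learner receives the usual feedback and pays $\sum_t(\ell_{I_t,J_t}-v_k(J_t))$. This is a finite zero-sum game with perfect recall. So it has a value, and the learner has an optimal behavioral strategy.

The regret of this strategy against any $\nu_1,\dots,\nu_T$ is at most the value. Indeed, the auxiliary opponent can pick a cell containing $\frac1T\sum_t\nu_t$, and draw $J_t$ from a maximizer in the definition of $V(\pi_t,\nu_t)$. The law of the learner's history is unchanged and $v_k\perp U$, so the expected payment equals the regret.

To bound the value, fix a mixed strategy of the opponent. We build a reply round by round. Given the learner's history, let $q$ be the posterior of $k$, and let $p_k$ be the conditional law of $J_t$ given also $k$. Play the $\pi$ from (6). The conditional expected payment in this round is at most $\sum_kq_kg(\pi,p_k)$.

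Consider the concave potential
$$F(q)=\sum_k\Big(\sqrt{q_k}+\frac{\ln(1+Tq_k)}\Lambda\Big)\in[0,2K].$$
After action $i$, the signal $e\in\mathcal E_i$ has probability $\bar p(e)$, and it changes $q_k$ to $q_kp_k(e)/\bar p(e)$. By concavity, no term of $F$ increases in expectation. By (1), the term $\sqrt{q_k}$ decreases in expectation by at least $\sqrt{q_k}D_i(p_k,\bar p)/4$.

If $q_k\ge1/T$, put $\lambda=Tq_k/(1+Tq_k)\ge1/2$ and $\tilde p=\bar p+\lambda(p_k-\bar p)$. The expected decrease of $\ln(1+Tq_k)$ is
$$\sum_{e\in\mathcal E_i}\bar p(e)\ln\frac{\bar p(e)}{\tilde p(e)}\ \ge\ \frac12D_i(\tilde p,\bar p)\ \ge\ \frac1{16}D_i(p_k,\bar p).$$
The first inequality uses $-\ln x\ge2(1-\sqrt x)$ and (1). The second uses $\tilde p+\bar p\le2(p_k+\bar p)$.

So the double sum in (6) is at most $16$ times the expected decrease of $F$. Summing over the rounds proves the lemma. ∎

### 5.2. Proof of the upper bound in Theorem 5

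**Lemma 13.** There is a constant $C_0$ with the following property. For every type, every $P\in\mathcal Q$, every $\theta$, and every $f$ among the $r_i,w_e$, we have $f(P)\le C_0$. If $\phi_f(\theta)>0$, then also
$$f(P)\le C_0\max\{\xi_e(P):\theta_e\ge\phi_f(\theta)\}.$$

*Proof.* The first claim holds by compactness. For the second, let $E=\{e:\theta_e\ge\phi_f(\theta)\}$. The polytope $\{P\in\mathcal Q:\xi_e(P)=0\text{ for }e\in E\}$ equals $\mathcal Q_u(\theta)$ for some $u<\phi_f(\theta)$, so $f$ vanishes on it. If it is non-empty, apply Hoffman's bound. If it is empty, then $\max_{e\in E}\xi_e$ is bounded away from zero on $\mathcal Q$. There are only finitely many choices of the type, $f$ and $E$. ∎

The next lemma is the main step.

**Lemma 14.** Let $\tau=\tau(G)\ge1$. There is a constant $C_1\ge1$ with the following property. Suppose that $\gamma>C_1\Lambda$, $\epsilon>0$ and $\Lambda\epsilon^2\ge(\Lambda/\gamma)^\tau$. For any $\bar p,p_1,\dots,p_K\in\Delta_M$ and $q_1,\dots,q_K\in(0,1]$, put
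$$\delta_i=\sum_k\big(\sqrt{q_k}+1/\Lambda\big)D_i(p_k,\bar p).$$
Then some $\pi$ satisfies $\sum_kq_kg(\pi,p_k)\le C\epsilon+\gamma\langle\pi,\delta\rangle$.

*Proof.* **Step 1: discarding harmless deviations.** Define
$$d_{k,e}=|p_k(e)-\bar p(e)|,\qquad x_e=\max\{d_{k,e}: k\text{ with }q_kd_{k,e}\ge\epsilon\},\qquad E_k=\{e:q_kx_e<\epsilon\}.$$
For $e\in E_k$ we have $d_{k,e}<\epsilon/q_k$. For $e\notin E_k$, both $d_{k,e}$ and $\epsilon/q_k$ are at most $x_e$.

By Lemma 1(c), there is $p_k'$ that agrees with $\bar p$ on $E_k$ and has $\|p_k'-p_k\|_1\le C\epsilon/q_k$. Put $p_0'=\bar p$. The two cases above and Lemma 1(b) give, for all $n$, $e$ and $\pi$,
$$|p_n'(e)-\bar p(e)|\le Cx_e,\qquad\sum_{k=1}^Kq_kg(\pi,p_k)\le C\epsilon+\sum_{n=0}^Kg(\pi,p_n').\tag{7}$$
It remains to show that
$$y:=\min_\pi\Big(\sum_ng(\pi,p_n')-\gamma\langle\pi,\delta\rangle\Big)\le C\epsilon .$$
We may assume $y>0$.

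**Step 2: a quadratic inequality.** Choose a type for which $(p_0',\dots,p_K')$ is a configuration. By (2) and the minimax theorem, there is an equivalent configuration $P$ with
$$r_i(P)\ge y+\gamma\delta_i\qquad\text{for all }i.$$
In particular $P\in\mathcal Q$. From now on $r_i,w_e,\xi_e$ are evaluated at $P$. By (7), $\xi_e\le Cx_e$. Also $w_e\ge\max(\bar p(e),\xi_e)$.

Let $e\in\mathcal E_i$ have $\xi_e>0$. Then $x_e>0$, and an index $k$ attaining $x_e$ has $q_k\ge\epsilon/x_e$. Hence
$$\delta_i\ge\Big(\sqrt{\epsilon/x_e}+\frac1\Lambda\Big)\frac{x_e^2}{2\bar p(e)+x_e}\ge c\Big(\sqrt{\epsilon/\xi_e}+\frac1\Lambda\Big)\frac{\xi_e^2}{w_e},$$
where we used that the middle expression increases with $x_e$. Since $\gamma\delta_i\le r_i$, we obtain for every $e\in\mathcal E_i$
$$\xi_e^2+\Lambda\epsilon^{1/2}\xi_e^{3/2}\le C'\frac\Lambda\gamma\,r_iw_e ,\tag{8}$$
where $C'$ depends only on the game.

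**Step 3: passing to exponents.** Let $C_1=\max(1,C'C_0^2)$ and $\eta=\sqrt{C_1\Lambda/\gamma}<1$. Define $\theta\in[0,\infty]^{\mathcal E}$ by $\xi_e=\eta^{\theta_e}$, with $\eta^\infty=0$. Lemma 13 gives $f(P)\le C_0\eta^{\phi_f(\theta)}$, so (8) implies
$$\xi_e^2+\Lambda\epsilon^{1/2}\xi_e^{3/2}\le\eta^{2\Psi(\theta)_e}.\tag{9}$$
The first term of (9) shows that $\theta\ge\Psi(\theta)$. By (3), $\theta\ge\theta^*$, and hence $\Psi(\theta)\ge\theta^*$.

Now use the second term of (9). Whenever $\theta_e^*\ge\tau$, it gives
$$\Lambda\epsilon^{1/2}\xi_e^{3/2}\le\eta^{2\tau}\le C\Lambda\epsilon^2,$$
so $\xi_e\le C\epsilon$. Finally, choose $i$ with $\phi_{r_i}(\theta^*)=\tau_{\mathbf k}\ge\tau$. Lemma 13, applied with $\theta^*$, gives $y\le r_i\le C\epsilon$. ∎

To prove the upper bounds in Theorem 5(b) and (c), take $\epsilon=\gamma/T$ and
$$\gamma=C_2T^{\frac2{2+\tau}}\Lambda^{\frac{\tau-1}{\tau+2}}\quad(\tau<\infty),\qquad\gamma=C_2\Lambda\quad(\tau=\infty).$$
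Since $T^2/\Lambda^3$ is bounded away from zero, the hypotheses of Lemma 14 hold for a large constant $C_2$.

In (6), the indices with $q_k<1/T$ contribute at most $C/T$ to the left side. Replace each such pair $(q_k,p_k)$ by $(1,\bar p)$, keep $\bar p$ unchanged, and apply Lemma 14. This proves (6) with $C\epsilon+C/T$ in place of $\epsilon$. Lemma 12 now gives $R_T(G)\le C\gamma$. ∎

### 5.3. Proof of the upper bound in Theorem 7

We verify (6) with $\epsilon=4K^2\rho_T/T$ and $\gamma=18K^2\rho_T$. Lemma 12 then gives the bound $580K^3\rho_T$.

Let $i_0$ be optimal at $\bar p$, and put $J=\sum_kq_kg_{i_0}(p_k)$. Since $U=\{0\}$, the gaps of any two actions differ by a linear function. Therefore
$$\sum_kq_kg_i(p_k)=g_i(\bar p)+J\qquad\text{for every }i.$$
If $J=0$, play $i_0$. Otherwise choose $k$ with $q_kg_{i_0}(p_k)\ge J/K$, and abbreviate $q_k$ to $q$.

As $\bar p\ge qp_k$, the vector $p^s=\bar p+s(p_k-\bar p)$ is a distribution for $s\in[-q,1]$. The functions $f_i(s)=g_i(p^s)$ are non-negative, convex and piecewise linear. They have the same breakpoints, fewer than $K$ in number, and the same slope increase $\kappa_s$ at each breakpoint $s$. Since $f_{i_0}(0)=0$, its left derivative at $0$ is non-positive, and so
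$$f_{i_0}(1)\le\sum_{s\in[0,1)}\kappa_s(1-s).$$

Fix a breakpoint $s\in[0,1)$ with the largest term. Put
$$\kappa=\kappa_s,\qquad\mu=q(1-s)/2,\qquad m_i=f_i(s-\mu)+f_i(s+\mu).$$
By convexity $m_i\ge2f_i(s)+\kappa\mu$. Hence, for every $i$,
$$J\le K^2q\kappa(1-s)\le2K^2m_i .\tag{10}$$

The left derivative of $f_i$ at $s$ is at least $-m_i/\mu$. By the choice of $s$, each breakpoint in $[0,s)$ has slope increase at most $\kappa\le m_i/\mu$. Thus $f_i(0)\le m_i+Ksm_i/\mu$. Together with (10) and $\mu\le q$, this gives
$$g_i(\bar p)+J\le3K^2m_i\,\frac{s+q}\mu .\tag{11}$$

Next, $\bar p\ge\frac q2(\bar p+p_k)$, so coordinatewise
$$p^s\ge(1-s)\max(q/2,s)\,(\bar p+p_k)\ge\tfrac13(1-s)(s+q)(\bar p+p_k).$$
It follows that
$$D_i(p^{s-\mu},p^{s+\mu})\le\frac{6\mu^2}{(1-s)(s+q)}D_i(p_k,\bar p)=\frac{3q\mu}{s+q}D_i(p_k,\bar p).\tag{12}$$

By the definition of $\rho_T$, some action $i$ has $m_i\le2\rho_T/T$ or $m_i\le2\rho_TD_i(p^{s-\mu},p^{s+\mu})$. In the first case (10) gives $J\le\epsilon$, and we play $i_0$. In the second case (11) and (12) give $g_i(\bar p)+J\le\gamma qD_i(p_k,\bar p)$, and we play $i$. Since $q\le\psi(q)$, (6) holds in both cases. ∎

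## 6. Lower Bounds for General Games

**Lemma 15.** Let $p_0,\dots,p_m\in\Delta_M$ with $m\ge1$, and put $\bar D_i=\max_nD_i(p_0,p_n)$. Suppose that $\rho\ge0$ and
$$\sum_ng(\pi,p_n)\ge\rho\big(1/T+\langle\pi,\bar D\rangle\big)\qquad\text{for all }\pi .$$
Then $R_T(G)\ge\rho/(8m^2(m+1))$.

*Proof.* Fix a strategy, and let $\mathbb P_n$ be the law of the play when $\nu_t=p_n$ for all $t$. The quantity $X_t=1/T+\langle\pi_t,\bar D\rangle$ is determined before round $t$. Let $s\le T$ be the first round with $X_1+\dots+X_s\ge1/(4m^2)$, and let $\mathsf h$ be the history before round $s$.

The *affinity* of two laws is $\sum\sqrt{\mathbb P\,\mathbb P'}$. By (1), the conditional laws of the action and feedback in round $t$ under $\mathbb P_0$ and $\mathbb P_n$ have affinity at least $1-X_t/2$.

Consider a history at which an amount $B$ of the budget $1/(4m^2)$ remains. We claim that the conditional laws of $\mathsf h$ have affinity at least $1-B/2$. If the next $X_t$ is at least $B$, the affinity is $1$. Otherwise backward induction bounds it below by
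$$(1-X_t/2)\big(1-(B-X_t)/2\big)\ge1-B/2 .$$

Total variation distance is at most $\sqrt{1-\text{affinity}^2}$. So the laws of $\mathsf h$ under $\mathbb P_0$ and $\mathbb P_n$ are within $1/(2m)$ of each other, and $\sum_{\mathsf h}\min_n\mathbb P_n(\mathsf h)\ge1/2$. Gaps are non-negative, and $\mathsf h$ determines $\pi_1,\dots,\pi_s$. Hence the $m+1$ regrets add up to at least
$$\sum_{\mathsf h}\min_n\mathbb P_n(\mathsf h)\sum_{t\le s}\sum_ng(\pi_t,p_n)\ge\frac12\cdot\frac\rho{4m^2}.\qquad∎$$

When $U=\{0\}$ the gap is linear in $\pi$, so the case $m=1$ is the lower bound of Theorem 7. For Theorem 5 we construct the points from the fixed point $\theta^*$.

**Lemma 16.** Let $\tau=\tau(G)<\infty$. For every $\eta\in(0,1]$ there is a configuration $P$ such that
$$r_i(P)\ge c\eta^\tau,\qquad\xi_e(P)^2\le C\eta^2r_i(P)w_e(P)\qquad\text{for all }i\text{ and }e\in\mathcal E_i .$$

*Proof.* Take a type of index $\tau$. Let $\mathcal U$ consist of $0$ and the finite coordinates of $\theta^*$. For $u\in\mathcal U$, choose $P^u$ in the relative interior of $\mathcal Q_u(\theta^*)$, which is non-empty by Lemma 8. Put
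$$P=\sum_{u\in\mathcal U}\eta^uP^u\Big/\sum_{u\in\mathcal U}\eta^u .$$
The denominator lies between $1$ and $|\mathcal U|$.

The function $\xi_e$ is convex and vanishes at $P^u$ for $u<\theta_e^*$. So $\xi_e(P)\le C\eta^{\theta_e^*}$ if $\theta_e^*$ is finite, and $\xi_e(P)=0$ otherwise. Each $f$ among the $r_i,w_e$ is linear and non-negative on $\mathcal Q$. If $u=\phi_f(\theta^*)$ is finite, then $f(P^u)>0$, so $f(P)\ge c\eta^u$. The claims follow from $\phi_{r_i}(\theta^*)\le\tau$ and $\theta^*=\Psi(\theta^*)$. ∎

Apply Lemma 16 with $\eta=T^{-1/(2+\tau)}$, so that $\eta^\tau=\eta^{-2}/T$. For a signal $e$ with $w_e>0$, let $a$ and $b$ be the largest and smallest of the $p_n(e)$. Its term in $D_i(p_0,p_n)$ is at most
$$2(\sqrt a-\sqrt b)^2\le2\xi_e^2/a\le2(K+1)\xi_e^2/w_e .$$
Therefore $\bar D_i\le C\eta^2r_i$, and so $r_i\ge c\eta^{-2}(1/T+\bar D_i)$ for every $i$. By (2), Lemma 15 applies with $\rho=c\eta^{-2}=cT^{2/(2+\tau)}$. This completes the proof of Theorem 5. ∎

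## 7. Games with a Prescribed Index

We now prove Theorem 6. By Lemma 8, no indices other than the stated ones are possible. Let $S$ be balanced with $\tau=\max S\ge1$. We use the standard consequence of data processing that, for any event $A$,
$$\mathrm{KL}(\mathbb P\,\|\,\mathbb P')\ge\mathbb P(A)\ln\frac1{\mathbb P'(A)}-\ln2 .\tag{13}$$

**Lemma 17.** Let $\lambda=1$. If $u^+<\tau$ for all $u\neq0$, we also allow $\lambda=\Lambda$. Put $R=T^{\frac2{2+\tau}}\lambda^{\frac{\tau-1}{\tau+2}}$. Then $R_T(G_S)\ge cR$ for all large $T$.

*Proof.* Let $\eta=\sqrt{\lambda/R}$, which tends to zero polynomially in $T$. Set
$$\omega_u=\eta^u\quad(u<\tau),\qquad\omega_\tau=\eta^\tau/\sqrt\lambda=R/T .$$
Put $\lambda_u=\lambda$ for $u<\tau$, and $\lambda_\tau=1$. For either choice of $\lambda$ we have $\omega_{u^\pm}=\eta^{u^\pm}$. So, for large $T$ and all $u\ne0$,
$$\omega_u\le\frac{\omega_{u^-}}8,\qquad\frac{\omega_u^2}{\omega_{u^-}\omega_{u^+}}=\frac{\lambda_u}R .$$

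Let $p$ be the nested distribution with
$$\alpha_u=\omega_{u^-}/2,\qquad\beta_u=\alpha_u+\omega_u,\qquad\zeta_u=\alpha_u-\omega_u .$$
Let $p^u$ be the nested distribution in which the single mean $\zeta_u$ is changed to $\beta_u+\omega_u$. All these means satisfy (4). Write $\mathbb P$ and $\mathbb P^u$ for the laws of the play against the corresponding constant sequences. Suppose that a strategy has regret at most $\delta R$ against each of them, where $\delta\le1/4$.

Only the probe of $z_u$ distinguishes $p^u$ from $p$. By (5), its expected number of plays under $\mathbb P$ is at most $\delta R/\omega_{u^+}$. The divergence between Bernoulli laws with means $x$ and $x'$ is at most $(x-x')^2/(x'(1-x'))$, so each play contributes at most $72\omega_u^2/\omega_{u^-}$. By the chain rule,
$$\mathrm{KL}(\mathbb P\,\|\,\mathbb P^u)\le72\delta\lambda_u .$$

Under $p$, every action not of the form $(u,+)$ has gap at least $\omega_\tau=R/T$. Such actions are therefore played at most $T/4$ times in expectation. Let $n=|S|-1$. By Markov's inequality and a union bound, there is $u$ such that the event $A$ that $(u,+)$ is played at least $T/(2n)$ times has $\mathbb P(A)\ge1/(2n)$.

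Under $p^u$ this action has gap $\omega_u$, so $\mathbb P^u(A)\le2n\delta\omega_\tau/\omega_u$. Now (13) gives
$$72\delta\lambda_u+\ln2\ge\frac1{2n}\Big(\ln\frac1{2n\delta}+\ln\frac{\omega_u}{\omega_\tau}\Big).$$
If $u=\tau$, then $\lambda_u=1$. If $u<\tau$, then $\ln(\omega_u/\omega_\tau)\ge c\Lambda\ge c\lambda_u$ for large $T$. In both cases the inequality fails when $\delta$ is a small enough constant. ∎

**Lemma 18.** $\tau(G_S)=\tau$.

*Proof.* Write $\tau'=\tau(G_S)$. Lemma 17 and Theorem 5 show that $\tau'\le\tau$.

For the converse, take the configuration $P$ from Lemma 16. Let $x_u$ be the largest $\xi_e(P)$ among the three signals "a probe of $u$ shows 1", and put $x_0=1$. By (2),
$$\sum_ng_i(p_n)\ge r_i(P)\ge c\eta^{\tau'}>0\qquad\text{for every }i.$$
So by (5), some point of $P$ has $\zeta_u>\beta_u$, and another has $\zeta_u<\alpha_u$. Hence every point of $P$ satisfies $\beta_u-\zeta_u\le2x_u$ and $\zeta_u-\alpha_u\le2x_u$. In particular, $\omega_u\le4x_u$ and $g_{(u,+)}\le2x_u$ at every point. The second bound gives $x_u\ge c\eta^{\tau'}$.

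For each of the three signals $e\in\mathcal E_i$ above, (5) gives $r_i\le Cx_{u^+}$, and (4) gives $w_e\le Cx_{u^-}$. So there is a constant $C_3$ with
$$x_u^2\le(C_3\eta)^2x_{u^-}x_{u^+}.$$
The numbers $y_u=\ln\big(x_u/(C_3\eta)^u\big)$ therefore satisfy
$$y_0=0,\qquad2y_u\le y_{u^-}+y_{u^+}\quad(u\ne0).\tag{14}$$

Any solution of (14) is non-positive. Indeed, if $u\neq0$ maximizes $y$, then so does the smaller element $u^-$, and hence eventually $0$. We conclude that $c\eta^{\tau'}\le x_\tau\le(C_3\eta)^\tau$ for all $\eta\in(0,1]$. Thus $\tau'\ge\tau$. ∎

Lemmas 3, 17 and 18 prove Theorem 6 for finite indices.

For $\tau=\infty$ we use Example 11. A configuration with $r_1,r_2>0$ contains a point with $s>2$ and a point with $s<1$, so some $\xi_e$ exceeds $1/3$. By Lemma 16 with small $\eta$, the index cannot be finite.

Now let all three means be $1/6$ under $\mathbb P$, and $5/6$ under $\mathbb P'$. Suppose that a strategy has regret at most $R\le\sqrt T$ in both cases. It makes at most $R$ probes in expectation, so $\mathrm{KL}(\mathbb P\|\mathbb P')\le CR$. The event $A$ that action 1 is played at least $T/2$ times has $\mathbb P(A)\ge1-4/\sqrt T$ and $\mathbb P'(A)\le4/\sqrt T$. By (13), $R\ge c\ln T$ for large $T$. ∎

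## 8. Discussion

Theorems 5 and 6 settle which polynomial rates finite games can have. The sequence $2/3,4/7,8/15,\dots$ comes from information whose price is itself uncertain. In the games $G_S$, rates below $\sqrt T$ come from rare signals, whose probabilities can be estimated with small absolute error.

These rates are not an artifact of charging the learner $V(\pi_t,\nu_t)$. Suppose, as in [1], that the opponent fixes an outcome sequence and the learner pays the actual losses, with $TV_*$ of the empirical distribution as the benchmark. Our upper bounds remain valid, since expected actual losses are at most $V$. The lower bound of Lemma 17 also remains valid, since nested distributions attain $V$ for every $\pi$ and $V_*$ is concave. We do not claim the general lower bound of Section 6 for that variant.

Several questions remain open. We bound the power of the logarithm and show that the bound is attained, but we do not determine this power for each individual game. We give no efficient implementation of the strategy and no high-probability bound. Finally, the factor $K^3$ in Theorem 7 is probably not optimal.

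## Appendix

*Proof of Lemma 1.* (a) By the minimax theorem, $V_*(p)=\max_{p'\sim p}\min_i\langle\ell_i,p'\rangle$. Viewed on the image of $\Delta_M$ in $\mathbb R^M/U$, its hypograph is a linear image of a polyhedron. So $V_*$ is a minimum of finitely many affine functions on the quotient. The all-ones vector is orthogonal to $U_{\max}$, so on $\Delta_M$ each of these equals $\langle v_k,\cdot\rangle$ for some $v_k\perp U$.

(b) By Hoffman's bound, every distribution equivalent to $p$ is within $C\|p-p'\|_1$ of one equivalent to $p'$. Hence $V(\pi,\cdot)$ is Lipschitz uniformly in $\pi$, and so is $V_*$.

(c) Apply Hoffman's bound to the set of distributions that agree with $\bar p$ on $E$. This set contains $\bar p$. ∎

*Proof of Lemma 3.* A balanced set solves the rational linear system $y_0=0$, $y_u=1+(y_{u^-}+y_{u^+})/2$. The difference of two solutions and its negative both satisfy (14). So the solution is unique, and hence rational.

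Non-zero elements of a balanced set are at least $1$. If $0<u<2$, then $u^-<1$, so $u^-=0$ and $u^+=2u-2<u$. By induction, $u$ has the form $2-2^{1-d}$. Conversely, the sets $\{0,1,\frac32,\dots,2-2^{1-d}\}$, $\{0,1,2\}$ and $\{0,1,\frac32,\frac94\}$ are balanced, with $u^+<u$ throughout.

Suppose that $\tau=\max S\in(2,9/4)$. Then $\tau^-+\tau^+=2\tau-2\in(2,5/2)$. As $\tau^+\le\tau$, we have $\tau^->0$, and so $\tau^-\ge1$. This forces $\tau^+<3/2$, and hence $\tau^-=\tau^+=1$, a contradiction.

Finally, let $\tau\ge3$ be rational with denominator $n$, and take $S=\{0,1\}\cup([2,\tau]\cap\frac1n\mathbb Z)$. Choose
$$(u^-,u^+)=\begin{cases}(0,0),&u=1,\\(0,\,2u-2),&2\le u<5/2,\\(1,\,2u-3),&5/2\le u<3,\\(u-1,\,u-1),&u\ge3.\end{cases}$$
Then $S$ is balanced and every $u^+$ is below $\tau$. ∎

*Proof of Lemma 8.* All sets $\mathcal Q_u$ and values $\phi_f$ are taken at $\theta^*$. Let $m=\min_e\theta_e^*\ge1$, so that $\mathcal Q_u=\mathcal Q_0$ for $u<m$. If $\mathcal Q_0$ is empty, then every $\phi_f$ is at least $m$. This gives $m\ge1+m$, so $m=\infty$ and $\tau_{\mathbf k}=\infty$.

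Now let $\tau_{\mathbf k}<\infty$. Let $S$ consist of $0$ and those values $\phi_f$ that are at most $\tau_{\mathbf k}$. It contains every $\phi_{r_i}$, and its maximum is $\tau_{\mathbf k}$. Take $u=\phi_f\in S\setminus\{0\}$ and $P\in\mathcal Q_u$ with $f(P)>0$. Since $P$ lies in no $\mathcal Q_{u'}$ with $u'<u$, there are $i$ and $e\in\mathcal E_i$ with $\theta_e^*=u$ and $\xi_e(P)>0$. Then $w_e(P)>0$, so $\phi_{w_e}\le u$. Thus
$$u=1+\frac{\phi_{r_i}+\phi_{w_e}}2$$
with both values in $S$, and $S$ is balanced.

Finally, suppose that $U=U_{\max}$ and $\tau_{\mathbf k}=0$. A relative interior point of $\mathcal Q_0$ has $r_i>0$ for all $i$ and $\xi_e=0$ for all $e$. Its components are therefore equivalent, so a single $\pi$ has zero gap at all of them. This contradicts (2). ∎
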